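\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The extended $A$-Toda hierarchy]{The extended Toda hierarchy over an
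associative algebra and its tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended $A$-Toda hierarchy (EATH) is constructed for every associative
subalgebra $A$ of $gl(N,\C)$, commutative or not, and for every bigrading. Its
logarithm operator is proved to be local exactly outside an explicit resonance
locus. The hierarchy, logarithmic flows included, has a tau structure with
values in $A/[A,A]$, and no larger quotient of $A$ carries one. The resulting
Hamiltonian tau function satisfies Sato formulas with matrix-valued Miwa
shifts. This identifies the two tau functions whose relation was left open by Li
and He for the extended $Z_N$-Toda hierarchy and for the extended
multi-component Toda hierarchy. When $A$ is a matrix algebra over a commutative
algebra, the same function satisfies Hirota quadratic equations equivalent to
the hierarchy.
\end{abstract}

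\maketitle
\tableofcontents

\section{Introduction}

The Toda lattice hierarchy \cite{UT} acquires additional flows, generated by the
logarithm of its Lax operator, when the lattice variable is made continuous. The
result is the extended Toda hierarchy \cite{G,CDZ}, which governs the
Gromov--Witten invariants of $\C P^1$ \cite{DZ}. Its bigraded version was
introduced in \cite{C}, and Hirota equations for these hierarchies were obtained
in \cite{M,T,CL}.

There are two ways to attach a tau function to such a hierarchy. The Hamiltonian
tau function of \cite{CDZ} has prescribed second logarithmic derivatives. The
Sato tau function of \cite{M} expresses the dressing operators by Miwa shifts.
Milanov expected them to agree but did not prove it \cite[Section~1]{M}. In the
scalar case, Yang and Zhou \cite{YZ} showed that the first one is a KP tau
function in the ordinary times.

Li and He \cite{LH} introduced the extended $Z_N$-Toda hierarchy (EZTH), with
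values in the commutative algebra $Z_N=\C[\Gamma]/(\Gamma^N)$. They gave a Sato
tau function, Hirota quadratic equations and a Hamiltonian tau function, and
asked how the two tau functions are related. The same question is left open in
their paper \cite{LH2} on the extended multi-component Toda hierarchy (EMTH).
Later work on algebra-valued hierarchies \cite{SZ1,SZ2,CMS} deals with
commutative Frobenius algebras, where much can be lifted from the scalar theory.

Without commutativity no such lifting is available, and two difficulties appear.
The proof in \cite{CDZ} that $\log L$ is local uses the fact that the residue of
a commutator is a total difference, and for matrices this is true only of its
trace. Moreover, the multi-component flows are not given by local expressions in
$L$, so their compatibility with the second derivatives along logarithmic times
does not follow from homogeneity.

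This paper treats an arbitrary associative subalgebra $A\subset gl(N,\C)$ and an
arbitrary bigrading. We prove that $\log L$ is local, with poles on an explicit
resonance locus that is empty for commutative $A$ (Theorem~\ref{thm:local}). We
construct a tau structure for all flows with values in $A/[A,A]$
(Theorem~\ref{thm:tau}). The main result (Theorem~\ref{thm:sato}) is that its
tau function satisfies
\[
\log\tau(t-[b])-\log\tau(t)=\tr\log(1+\omega_1b+\omega_2b^2+\cdots)
\]
and three companion formulas, where the $\omega_n$ are the coefficients of the
dressing operator and the Miwa parameter $b$ is a matrix. Special choices of $b$
answer the questions of \cite{LH} and \cite{LH2}. They also lead to Hirota
equations containing both cases (Theorem~\ref{thm:hirota}).

Several tools come from earlier work. Fractional powers of a Lax operator were
used in \cite{KZ,G}. For the ordinary times, the one-form of
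Section~\ref{sec:ham} is a lattice version of the generalized Sato formula of
Segal--Wilson theory \cite{SW,CW}. Multi-component tau functions go back to
\cite{UT,Di}, and differential operators in Hirota equations to \cite{M}. What
is new here is the theory of the logarithmic flows over a noncommutative algebra
and their inclusion in a single tau function.

The sections are as follows. Section~\ref{sec:log} is about the logarithm
operators, and Section~\ref{sec:lax} defines the hierarchy.
Section~\ref{sec:ham} gives its Hamiltonian structure and tau symmetry. The two
tau functions are identified in Section~\ref{sec:tau}, and the Hirota equations
are derived in Section~\ref{sec:hirota}. Section~\ref{sec:end} contains
concluding remarks.

\section{Dressing operators and logarithm operators}\label{sec:log}

Let $A\subset gl(N,\C)$ be an associative subalgebra containing the identity,
with centre $\fz$, and fix integers $k,m\ge1$. We work over
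\[
\F=C^\infty(\R)((\e))[[t]],
\]
where $t$ is a countable family of formal variables. The shift
$\La=e^{\e\p_x}$ acts on $\F$. On any interval and for $j\neq0$, the map
$\La^j-1$ is onto, and its kernel consists of the $x$-independent elements.

We consider series $P=\sum_jP_j(x)\La^j$ with coefficients in $A\otimes\F$. Let
$\g_\infty$ be the algebra of series with finitely many positive powers, and
$\g_0$ the algebra of series with finitely many negative powers. Elements of
$\g_\infty\cap\g_0$ are called band operators. They can be multiplied with doubly
infinite series. We write $P_+=\sum_{j\ge0}P_j\La^j$, $P_-=P-P_+$ and
$\Res P=P_0$. The series $P_x$ and $P^{[r]}$ are obtained by differentiating the
coefficients and by shifting them by $r\e$. The symbol $\p$ is adjoined
independently of $\La$, with $[\p,P]=P_x$.

\begin{definition}
A \emph{pair} consists of operators
\[
S=1+\sum_{n\ge1}\omega_n\La^{-n},\qquad
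\bar S=\sum_{n\ge0}\bar\omega_n\La^{n},\qquad g:=\bar\omega_0\ \text{invertible},
\]
such that
\begin{equation}\label{L}
S\La^kS^{-1}=\bar S\La^{-m}\bar S^{-1}=:L=\La^k+\sum_{j=-m}^{k-1}u_j\La^j .
\end{equation}
Its \emph{fields} are $u_{1-m},\dots,u_{k-1}$ and $v=\e g_xg^{-1}$. The fields,
and the pair, are \emph{admissible} if at $t=0$ all $u_j$ and $v/\e$ lie in
$A\otimes C^\infty(\R)[[\e]]$.
\end{definition}

The condition on $v$ is the one used in \cite{M}. The remaining coefficient of
$L$ is a function of $v$. Indeed $J(r)=g(x)g(x-r\e)^{-1}$ satisfies
\begin{equation}\label{J}
\p_rJ=J\,v(x-r\e),\qquad J(0)=1,\qquad u_{-m}=J(m).
\end{equation}
Solving \eqref{J} order by order in $\e$ gives $u_{-m}=e^{mv}+O(\e)$.

Put
\[
\cU=\{v\in A:\ \ad(mv)\text{ has no eigenvalue in }2\pi i\Z\setminus\{0\}\}.
\]
This is the complement of a proper analytic subset, so it is connected. Let
$\cR$ be the ring of power series in $\e$ whose coefficients are holomorphic in
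$v\in\cU$ and polynomial in the components of the other fields and of all
$x$-derivatives of the fields. An expression with coefficients in $\cR$ is
called \emph{local}. The kernel of $\La-1$ on $\cR$ is $\C[[\e]]$. Local
functions are evaluated on admissible fields by Taylor expansion.

\begin{lemma}\label{lem:dress}
\textup{(i)} Any admissible fields come from a pair. On an interval, $S$ and
$\bar S$ are determined by the fields up to right multiplication by series with
$x$-independent coefficients.

\textup{(ii)} A local function that vanishes on all admissible pairs is zero.
\end{lemma}

\begin{proof}
(i) Solve the linear equation $g_x=(v/\e)g$ and define $u_{-m}$ by \eqref{J}.
The equations $LS=S\La^k$ and $L\bar S=\bar S\La^{-m}$ prescribe
$(\La^k-1)\omega_n$ and $(\La^{-m}-1)(g^{-1}\bar\omega_n)$ recursively, so they
are solvable. The quotient of two solutions commutes with $\La^k$ or $\La^m$, so
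its coefficients do not depend on $x$.

(ii) Write $f=\sum\e^nf_{n,d}$, where $f_{n,d}$ is the Taylor component of degree
$d$ in $v$ and its derivatives. Put $v=\e w$, with $w$ and the $u_j$ arbitrary
smooth functions. Then $\sum_{n+d=p}f_{n,d}(u,w)=0$ for every $p$. These terms
have different degrees in $w$, so each vanishes. As $\cU$ is connected, $f=0$.
\end{proof}

The logarithm is defined through the operators
\[
K=\e S_xS^{-1}=\sum_{n\ge1}K_n\La^{-n},\qquad
\bar K=\e\bar S_x\bar S^{-1}=v+\sum_{n\ge1}\bar K_n\La^n .
\]
The operators $S\e\p S^{-1}=\e\p-K$ and $\bar S\e\p\bar S^{-1}=\e\p-\bar K$
commute with $L$. Hence
\begin{equation}\label{KL}
[K,L]=[\bar K,L]=\e L_x,\qquad [\cK,L]=0,\qquad \cK:=\bar K-K .
\end{equation}
In the notation of \cite{CDZ,LH}, $\cK=2\log L$.

\begin{theorem}\label{thm:local}
The operators $K$, $\bar K$, $Q_j=S\La^jS^{-1}$ and
$\bar Q_j=\bar S\La^{-j}\bar S^{-1}$, $j\in\Z$, are local. The coefficient
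$\bar K_1$ does not extend holomorphically to any point $v\notin\cU$.
\end{theorem}

\begin{proof}
Put $E(r)=S\,(S^{-1})^{[r]}$ and $\bar E(r)=\bar S\,(\bar S^{-1})^{[-r]}$. Then
\begin{equation}\label{E}
\p_rE=-E\,K^{[r]},\qquad \p_r\bar E=\bar E\,\bar K^{[-r]},\qquad
E(0)=\bar E(0)=1,
\end{equation}
and $Q_j=E(j)\La^j$, $\bar Q_j=\bar E(j)\La^{-j}$. In particular,
\begin{equation}\label{Eend}
E(k)=L\La^{-k},\qquad \bar E(m)=L\La^m .
\end{equation}
We show that \eqref{E} and \eqref{Eend} determine $K$ and $\bar K$ by local
formulas.

By \eqref{E}, the coefficient of $\La^{-n}$ in $E(k)$ is
\[
-\int_0^kK_n(x+r\e)\,dr+(\text{a local expression in }K_1,\dots,K_{n-1}).
\]
The operator applied to $K_n$ is $-k+O(\e)$ and is invertible. By induction
$K_n$ is local.

The coefficient of $\La^0$ in $\bar E$ is $J$. For $n\ge1$, the coefficient
$\bar E_n$ of $\La^n$ satisfies
\[
\p_r\bar E_n=\bar E_n\,v(x+(n-r)\e)+J\,\bar K_n(x-r\e)+\cdots,
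\]
where the dots involve only $\bar E_i$ and $\bar K_i$ with $0<i<n$. By variation
of constants,
\[
\bar E_n(m)=\int_0^mJ(r)\,\bar K_n(x-r\e)\,\big(J(r)^{-1}J(m)\big)(x+n\e)\,dr+\cdots,
\]
where the dots are local in $v,\bar K_1,\dots,\bar K_{n-1}$. The operator applied
to $\bar K_n$ is a series in $\e$ of differential operators, with leading term
\begin{equation}\label{dexp}
y\longmapsto\Big(\int_0^me^{r\ad v}(y)\,dr\Big)e^{mv}.
\end{equation}
The integral has eigenvalues $(e^{m\mu}-1)/\mu$, where $\mu$ runs over the
eigenvalues of $\ad v$. So \eqref{dexp} is invertible exactly for $v\in\cU$.
There the whole operator is inverted by a Neumann series, and $\bar K_n$ is
local by induction. Now \eqref{E} shows that $E(r)$ and $\bar E(r)$ are local,
hence so are $Q_j$ and $\bar Q_j$.

Finally, at $\e=0$ the map \eqref{dexp} sends $\bar K_1$ to the free variable
$u_{1-m}$. A holomorphic extension of $\bar K_1$ to a point $v$ would make
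\eqref{dexp} surjective at that point, so $v\in\cU$.
\end{proof}

By Lemma~\ref{lem:dress}(ii), identities among these operators, such as
\eqref{KL}, hold in $\cR$ and hence on all of $\cU$. We can now write down the
flows.

\section{Lax equations of the EATH}\label{sec:lax}

Fix commutative subalgebras $\fc,\bar\fc\subset A$ containing $\fz$. A
\emph{generator} is a linear combination $X=(X^\infty,X^0)$ of the
\emph{ordinary} generators
\[
(a\La^j,0),\quad a\in\fc,\qquad\qquad(0,a\La^{-j}),\quad a\in\bar\fc,\qquad j\ge1,
\]
and the \emph{logarithmic} generators $z\ell_j$, $z\in\fz$, $j\ge0$, where
\[
\ell_j=\Big(\frac{\La^{kj}}{j!}\Big(\e\p-\frac{c_j}k\Big),\
\frac{\La^{-mj}}{j!}\Big(\e\p+\frac{c_j}m\Big)\Big),\qquad
c_j=\sum_{i=1}^j\frac1i .
\]
Any two generators commute componentwise. A generator is \emph{central} if all
its coefficients lie in $\fz$. Put
\[
\hat X^\infty=SX^\infty S^{-1},\qquad \hat X^0=\bar SX^0\bar S^{-1},\qquad
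D_X=\hat X^\infty-\hat X^0 .
\]
By \eqref{L} the terms with $\p$ cancel in $D_X$. For instance,
\begin{equation}\label{Dl}
D_{\ell_j}=\frac{L^j}{j!}(\cK-\nu c_j),\qquad \nu=\frac1k+\frac1m .
\end{equation}
Each $D_X$ commutes with $L$. The operator
\begin{equation}\label{MX}
M_X=\hat X^\infty-(D_X)_-=\hat X^0+(D_X)_+
\end{equation}
lies in both $\g_\infty[\p]$ and $\g_0[\p]$, so its coefficients are band
operators.

\begin{definition}
The \emph{extended $A$-Toda hierarchy} is the system of Sato equations
\begin{equation}\label{sato}
\e\p_XS=-(D_X)_-S,\qquad \e\p_X\bar S=(D_X)_+\bar S .
\end{equation}
\end{definition}

Since $D_{\ell_0}=\bar K-K$, we have $\p_{\ell_0}=\p_x$. We choose a basis of
generators containing $\ell_0$. The coordinate along $\ell_0$ is $x$, and the
other coordinates are the formal times. We also write $t$ for the formal
generator with these coordinates. A \emph{solution} is an admissible pair
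satisfying \eqref{sato}.

For $k=m=1$ and $A=Z_N$, the times $t_j$ and $s_j$ of the EZTH belong to
$(\La^{j+1}/(j+1)!,0)$ and $\ell_j$. For $k=m=1$, $A=gl(N,\C)$ and diagonal
$\fc=\bar\fc$, we get the EMTH up to normalization of the times.

\begin{proposition}\label{prop:lax}
The flows \eqref{sato} preserve \eqref{L} and commute. Every admissible pair,
which may depend on formal parameters, is the initial value of a unique
solution. Moreover,
\begin{gather}
\e\p_X\hat Y^\infty=[M_X,\hat Y^\infty],\qquad \e\p_X\hat Y^0=[M_X,\hat Y^0],
\label{laxY}\\
\e\p_XL=[(D_X)_+,L],\qquad \e\p_Xv=\e(\Res D_X)_x+[\Res D_X,v].\label{lax}
\end{gather}
For central generators, \eqref{lax} defines commuting local flows on all of
$\cU$.
\end{proposition}

\begin{proof}
Write $\eta_X=-(D_X)_-$ and $\bar\eta_X=(D_X)_+$. By \eqref{MX} these differ from
$M_X$ by $\hat X^\infty$ and $\hat X^0$, which commute with $\hat Y^\infty$ and
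$\hat Y^0$ respectively. This gives \eqref{laxY}. In the same way both sides of
\eqref{L} have $\e\p_X$-derivative $[M_X,L]$, so \eqref{L} is preserved. The
equation for $v$ follows from $\e\p_Xg=(\Res D_X)g$.

Let $C=\e\p_XM_Y-\e\p_YM_X-[M_X,M_Y]$. Substituting the two expressions
\eqref{MX} gives
\[
C=\e\p_X\eta_Y-\e\p_Y\eta_X-[\eta_X,\eta_Y]
 =\e\p_X\bar\eta_Y-\e\p_Y\bar\eta_X-[\bar\eta_X,\bar\eta_Y].
\]
The first expression has only negative powers of $\La$ and the second only
nonnegative ones. So $C=0$, which means $[\p_X,\p_Y]S=[\p_X,\p_Y]\bar S=0$.

Thus the $\p_X$ are commuting derivations of the ring generated by the components
of $g^{-1}$ and of the coefficients of $S$ and $\bar S$, with their derivatives
and shifts, modulo \eqref{L}. The Taylor series in $t$ gives the unique
solution. The last statement follows from Theorem~\ref{thm:local} and
Lemma~\ref{lem:dress}(ii).
\end{proof}

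\subsection{The first extended equation}
Let $k=m=1$ and $L=\La+U+V\La^{-1}$, and write $f^\pm=f(x\pm\e)$. Let
$\cB=\e\p_x/(\La-1)$ be the Bernoulli operator and put $w=\cB U$. Then $K_1=-w$
and
\[
M_{\ell_1}=L\,\e\p-\La-U+w^++V(1-v^-)\La^{-1}.
\]
Using $\e V_x=vV-Vv^-$, the equation $\e\p_{\ell_1}L=[M_{\ell_1},L]$ becomes
\begin{align*}
\e\p_{\ell_1}U&=\e UU_x+[w^+,U]+(v^+-2)V^+-V(v^--2),\\
\e\p_{\ell_1}V&=\big(U(v-2)+w^+\big)V-V\big((v^--2)U^-+w^-\big).
\end{align*}
This is a local symmetry of the non-Abelian Toda lattice. For $A=\C$ it is the
$t^{1,1}$-flow of \cite{CDZ}.

\section{Hamiltonian structure and tau symmetry}\label{sec:ham}

Let $\tr:A\to A/[A,A]$ be the quotient map by the linear span of commutators. It
is $\fz$-linear. It is the identity for commutative $A$ and the usual trace for
$A=gl(N,\C)$. Define the densities
\[
h_X=\tr\Res D_X=\e\tr(g^{-1}\p_Xg).
\]
The one-form $\tr(g^{-1}dg)$ is closed and the flows commute. This gives the tau
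symmetry
\begin{equation}\label{sym}
\p_Xh_Y=\p_Yh_X .
\end{equation}

We need an explicit primitive of the residue of a commutator. Define a bilinear
form $c$ by $c(p\La^i,q\La^j)=0$ for $i+j\ne0$ and
\[
c(p\La^i,q\La^{-i})=\frac{1-\La^{-i}}{\La-1}\,\tr\big(p(x)q(x+i\e)\big).
\]
The fraction is a Laurent polynomial in $\La$, and it vanishes for $i=0$. The
form $c(P,Q)$ is defined if both arguments lie in $\g_\infty$, or both in
$\g_0$, or one is a band operator. It satisfies
\begin{gather}
(\La-1)c(P,Q)=\tr\Res[P,Q],\qquad c(P,Q)=-c(Q,P),\label{c1}\\
c(PQ,R)+c(QR,P)+c(RP,Q)=0.\label{c2}
\end{gather}
These are checked on monomials. For \eqref{c2}, take degrees $i,j,-i-j$ and put
$f=\tr\Res PQR$. The three terms are $(\La-1)^{-1}$ times
$(1-\La^{-i-j})f$, $(\La^{-i}-1)f$ and $(\La^{-i-j}-\La^{-i})f$.

We write $\equiv$ for equality modulo $\e\p_x$, or equivalently $\La-1$, of a
local expression. By \eqref{c1}, $\tr\Res$ is cyclic modulo $\equiv$.

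\begin{proposition}\label{prop:ham}
For a variation $d$ of the fields,
\begin{gather*}
dh_{(\La^{j+k},0)}\equiv\tfrac{j+k}k\tr\Res(D_{(\La^j,0)}dL),\qquad
dh_{(0,\La^{-j-m})}\equiv\tfrac{j+m}m\tr\Res(D_{(0,\La^{-j})}dL),\\
dh_{\ell_{j+1}}\equiv\tr\Res(D_{\ell_j}dL).
\end{gather*}
\end{proposition}

\begin{proof}
From \eqref{E} we get $dQ_j=-\int_0^jE\,(dK)^{[r]}E^{-1}dr\cdot Q_j$. Also
$E(r)^{-1}Q_iE(r)=Q_i^{[r]}$, and shifts act trivially modulo $\equiv$. The same
applies to $\bar E$, so
\[
\tr\Res(Q_i\,dQ_j)\equiv-j\tr\Res(Q_{i+j}\,dK),\qquad
\tr\Res(\bar Q_i\,d\bar Q_j)\equiv j\tr\Res(\bar Q_{i+j}\,d\bar K).
\]
Since $Q_k=\bar Q_m=L$, comparing the cases $(i,j)=(0,n+k)$ and $(n,k)$, and
their barred analogues, gives the first two formulas. We also get
$\tr\Res(L^{j+1}d\cK)\equiv\nu\tr\Res(L^jdL)$. Together with \eqref{Dl},
$[\cK,L]=0$ and $c_{j+1}-c_j=1/(j+1)$, this gives the third.
\end{proof}

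Suppose that $A$ has a trace functional $\chi$ for which the form $\chi(ab)$ is
nondegenerate, as $Z_N$ and $gl(N,\C)$ do. Then Proposition~\ref{prop:ham} shows
that for central $X$ the operator $D_X$ is the gradient of a local functional
$H$. As $[D_X,L]=0$, the flow \eqref{lax} is the Hamiltonian flow of $H$ for the
linear $R$-matrix bracket
\[
\{f,H\}=\frac1\e\int\chi\Res\Big(L\big([(\nabla f)_+,(\nabla H)_+]
-[(\nabla f)_-,(\nabla H)_-]\big)\Big)dx .
\]
Nothing below requires such a functional $\chi$.

We now construct the second derivatives of $\log\tau$. For an ordinary generator
$Z$ put
\[
\theta(Z)=c(SZ^\infty,S^{-1})-c(\bar SZ^0,\bar S^{-1}).
\]

\begin{lemma}\label{lem:theta}
For ordinary $Z$ and arbitrary $Y$,
\[
(\La-1)\theta(Z)=h_Z,\qquad \e\p_Y\theta(Z)=c(M_Z,D_Y).
\]
If $Y$ is also ordinary, then $c(M_Z,D_Y)=c(M_Y,D_Z)$.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{c1} and $\Res Z^\infty=\Res Z^0=0$. For a
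variation $dS=\eta S$, identity \eqref{c2} gives
\begin{equation}\label{var}
d\,c(SZ^\infty,S^{-1})=c(\eta SZ^\infty,S^{-1})-c(SZ^\infty,S^{-1}\eta)
=c(\eta,\hat Z^\infty),
\end{equation}
and similarly for $\bar S$. Hence
\[
\e\p_Y\theta(Z)=c(\hat Z^\infty,(D_Y)_-)+c(\hat Z^0,(D_Y)_+).
\]
This equals $c(M_Z,D_Y)$, because $M_Z=(\hat Z^\infty)_++(\hat Z^0)_-$ and $c$
pairs only strictly positive powers with strictly negative ones.

For ordinary $Y$, expanding in the same way gives
\[
c(M_Z,D_Y)-c(M_Y,D_Z)=c(\hat Z^\infty,\hat Y^\infty)-c(\hat Z^0,\hat Y^0).
\]
Apply \eqref{var} with $\eta=\hat Y^\infty$, then use
$Y^\infty Z^\infty=Z^\infty Y^\infty$ and \eqref{c2}:
\[
c(\hat Y^\infty,\hat Z^\infty)
=c(SZ^\infty Y^\infty,S^{-1})-c(SZ^\infty,Y^\infty S^{-1})
=c(Y^\infty,Z^\infty)=0 .
\]
The other term vanishes for the same reason.
\end{proof}

\begin{lemma}\label{lem:loglog}
For all $i,j\ge0$ we have $\e\p_{\ell_i}h_{\ell_j}\equiv0$.
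\end{lemma}

\begin{proof}
Write $M_{\ell_i}=\phi(L)\e\p+P$, where $\phi(L)=L^i/i!$ and $P$ is a local band
operator. By \eqref{laxY} and $[L,D_{\ell_j}]=0$,
\[
\e\p_{\ell_i}h_{\ell_j}=\tr\Res\big([P,D_{\ell_j}]+\e\phi(L)(D_{\ell_j})_x\big)
\equiv-\e\tr\Res\big(\phi(L)_xD_{\ell_j}\big).
\]
Write $D_{\ell_j}=\psi(L)W$, with $\psi(L)=L^j/j!$ and $W=\cK-\nu c_j$. Let $\pi$
be a polynomial with $\pi'=\phi'\psi$. Since $W$ commutes with $L$, cyclicity
gives
\[
\e\tr\Res(\phi(L)_x\psi(L)W)\equiv\e\tr\Res(L_x\pi'(L)W)\equiv
\e\tr\Res(\pi(L)_xW).
\]
The constant $\nu c_j$ contributes a total derivative. By \eqref{KL},
\[
\e\tr\Res(\pi(L)_xK)=\tr\Res([K,\pi(L)]K)=\tr\Res[K,\pi(L)K]\equiv0,
\]
and the same holds for $\bar K$.
\end{proof}

By Lemma~\ref{lem:loglog} and \eqref{sym}, there are local functions
$\Omega_{ij}=\Omega_{ji}$ with
$(\La-1)\Omega_{ij}=\e\p_{\ell_i}h_{\ell_j}$, unique up to constants. We take
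$\Omega_{0j}=\cB h_{\ell_j}$ and fix the other constants once and for all, for
instance by the homogeneity condition of \cite{CDZ} in the scalar case. Another
choice only adds a quadratic form in the logarithmic times to $\log\tau$. Define
a symmetric bilinear form on generators by
\[
\Omega(z\ell_i,z'\ell_j)=zz'\Omega_{ij},\qquad
\Omega(Z,Y)=c(M_Z,D_Y)\quad\text{for ordinary }Z .
\]

\begin{theorem}\label{thm:tau}
The form $\Omega$ is local on central generators and satisfies
\begin{equation}\label{Om}
(\La-1)\Omega(X,Y)=\e\p_Xh_Y,\qquad \p_W\Omega(X,Y)=\p_X\Omega(W,Y).
\end{equation}
Hence every solution has a function $F\in(A/[A,A])\otimes\F$, unique up to an
affine function of $x$ and $t$, such that
\begin{equation}\label{F}
\e^2\p_X\p_YF=\Omega(X,Y),\qquad \e(\La-1)\p_XF=h_X .
\end{equation}
\end{theorem}

\begin{proof}
Locality follows from Theorem~\ref{thm:local}. If one argument is ordinary, the
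first identity in \eqref{Om} follows from Lemma~\ref{lem:theta} and
\eqref{sym}. If both are logarithmic, it follows from the definition, since
$\e\p_Xh_Y=\tr\Res[M_X,D_Y]$ is $\fz$-bilinear.

We turn to the second identity. If $Y$ is ordinary, both sides equal
$\e\p_W\p_X\theta(Y)$. If $W$ and $X$ are ordinary, both equal
$\p_Y\Omega(W,X)$. So we may assume that $X$ and $Y$ are logarithmic. Put
\[
\kappa=\p_W\Omega(X,Y)-\p_X\Omega(W,Y).
\]
By the first identity, $(\La-1)\kappa=\e[\p_W,\p_X]h_Y=0$. Thus $\kappa$ is
independent of $x$ for every admissible pair. Its value at a point $x_0$ depends
only on the germ of the pair at $x_0$.

Multiply the fields by a smooth function equal to $1$ near $x_0$ and to $0$ near
another point $x_1$. By Lemma~\ref{lem:dress}(i), the new fields come from a pair
that agrees with the old one near $x_0$. It therefore suffices to show that
$\kappa=0$ near $x_1$, where $L=\La^k+\La^{-m}$ and $v=0$.

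There $S=S_0C$ and $\bar S=\bar S_0\bar C$, where $S_0,\bar S_0$ have scalar
coefficients and $C,\bar C$ have $x$-independent coefficients. By
Theorem~\ref{thm:local}, the operators $K$, $\bar K$, $Q_j$, $\bar Q_j$ have
constant coefficients, and they are scalar because they can be computed from
$S_0,\bar S_0$. Hence $\hat W^\infty$, $\hat W^0$ and $D_W$ have $x$-independent
coefficients for every generator $W$. By \eqref{lax}, the fields are stationary
under all flows, so every flow annihilates the local functions $\Omega_{ij}$.
Also $M_X$ has constant central coefficients. By \eqref{laxY}, $\p_X$ annihilates
$M_W$ and $D_Y$, and so it annihilates $c(M_W,D_Y)$ for ordinary $W$. Thus both
terms of $\kappa$ vanish.

The Poincar\'e lemma now gives $F$ with $\e^2\p_X\p_YF=\Omega(X,Y)$. We have
$\Omega(\ell_0,X)=\cB h_X$, by definition for logarithmic $X$ and by
Lemma~\ref{lem:theta} for ordinary $X$. Applying $\cB^{-1}$ gives the second
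equation in \eqref{F}.
\end{proof}

\begin{definition}
The \emph{Hamiltonian tau function} of a solution is $\tau=e^F$.
\end{definition}

Here $e^F$ is a formal symbol. Only $F$ and ratios of values of $\tau$ are used.

\begin{remark}
The target $A/[A,A]$ is the largest possible. Take $k=m=1$, constant fields and
$X=(\La,0)$. Then $\e\p_X\Res L^2=2[U,V]$, whereas a total difference of a local
function vanishes on constant fields. So the first identity in \eqref{Om} can
hold with local $\Omega$ in a quotient space of $A$ only if all commutators
vanish there. In particular, an $A$-valued tau structure, as for $Z_N$, exists
only when $A$ is commutative.
\end{remark}

The next section shows that $\tau$ also reproduces the dressing operators.

\section{Tau-functions of the EATH}\label{sec:tau}

Write
\[
S^{-1}=\sum_{n\ge0}\La^{-n}\omega_n^*,\qquad
\bar S^{-1}=\sum_{n\ge0}\La^n\bar\omega^*_n,\qquad \omega_0=\omega_0^*=1 .
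\]
Let $\zeta$ be a formal parameter. For $b=\zeta a$, with $a\in\fc$ or
$a\in\bar\fc$ respectively, define the Miwa shifts
\[
[b]=\e\sum_{j\ge1}\frac1j\,(b^j\La^j,0),\qquad
\overline{[b]}=\e\sum_{j\ge1}\frac1j\,(0,b^j\La^{-j}).
\]
For series $y=1+O(\zeta)$ we have $d\tr\log y=\tr(y^{-1}dy)$. So $\tr\log$ takes
products to sums. Also $\tr\log(1+b\sigma)=\tr\log(1+\sigma b)$, by cyclicity.

By Lemma~\ref{lem:theta} and \eqref{F}, $\e\p_ZF-\theta(Z)$ is constant for
ordinary $Z$. We fix the terms of $F$ that are linear in the ordinary times by
requiring
\begin{equation}\label{norm}
\e\p_ZF=\theta(Z).
\end{equation}

\begin{theorem}\label{thm:sato}
The Hamiltonian tau function, normalized by \eqref{norm}, satisfies
$d(\La-1)F=\tr(g^{-1}dg)$ and
\begin{align}
F(x,t-[b])-F(x,t)&=\tr\log\sum_{n\ge0}\omega_nb^n,\label{S1}\\
F(x+\e,t+[b])-F(x+\e,t)&=\tr\log\sum_{n\ge0}b^n\omega^*_n,\label{S2}\\
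F(x+\e,t-\overline{[b]})-F(x+\e,t)&=\tr\log\sum_{n\ge0}g^{-1}\bar\omega_nb^n,\label{S3}\\
F(x,t+\overline{[b]})-F(x,t)&=\tr\log\sum_{n\ge0}b^n\bar\omega^*_ng,\label{S4}
\end{align}
where the right-hand sides are taken at $(x,t)$. Any other function with these
properties differs from $F$ by a function of the logarithmic times and a linear
term in $x$.
\end{theorem}

\begin{proof}
The formula for $d(\La-1)F$ is the second equation in \eqref{F}. We prove the
other four formulas after applying $\La-1$, and then determine the constants.

\emph{Step 1: the shift $[b]$.} Let $Z=(\log(1-b\La),0)$, so that $\e Z=-[b]$.
Let $S(r)$ be the flow $\p_r=\e\p_Z$, and let a prime denote the value at $r=1$.
By \eqref{norm},
\begin{equation}\label{Delta}
\Delta:=F'-F=\int_0^1\theta(Z)\,dr .
\end{equation}
The operator $P(r)=S(r)e^{rZ^\infty}S^{-1}$ satisfies
$\p_rP=(\hat Z^\infty)_+P$ and $P(0)=1$. So it has only nonnegative powers of
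$\La$, and $\p_r\tr\log\Res P=h_Z$. On the other hand,
$P(1)=S'(1-b\La)S^{-1}$ has order at most one, with $\La$-coefficient $-b$.
Therefore, with $p=\Res P(1)$,
\begin{equation}\label{darb}
S'(1-b\La)=(p-b\La)S,\qquad(\La-1)\Delta=\tr\log p .
\end{equation}
Compare the coefficients of $\La^{-n}$ in \eqref{darb} and in the equivalent
relation $(1-b\La)S^{-1}=S'^{-1}(p-b\La)$:
\begin{align}
\omega_n'-\omega'_{n+1}b&=p\,\omega_n-b\,\omega_{n+1}(x+\e),\label{rec}\\
\omega_n^*-b\,\omega^*_{n+1}&=\omega_n^{*\prime}p-\omega_{n+1}^{*\prime}(x-\e)\,b.\notag
\end{align}
Multiply the first equation by $b^n$ on the right and the second by $b^n$ on the
left, and sum over $n\ge0$. Both left-hand sides telescope to $1$. With
$\sigma=\sum_{n\ge0}\omega_{n+1}b^n$ and
$\sigma^*=\sum_{n\ge0}b^n\omega^*_{n+1}$ we get
\begin{equation}\label{AB}
p\,(1+\sigma b)=1+b\,\sigma(x+\e),\qquad
(1+b\sigma^{*\prime})\,p=1+\sigma^{*\prime}(x-\e)\,b .
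\end{equation}
Taking $\tr\log$ shows that $\La-1$ annihilates
\begin{equation}\label{Phi1}
\Delta-\tr\log(1+\sigma b)\quad\text{and}\quad
\Delta+\La^{-1}\tr\log(1+b\sigma^{*\prime}).
\end{equation}

\emph{Step 2: the shift $\overline{[b]}$.} Now let $Z=(0,\log(1-b\La^{-1}))$, with
the same notation. Then $(\La-1)\Delta=\tr\log(g^{-1}g')$. The operator
$P(r)=\bar S(r)e^{rZ^0}\bar S^{-1}$ satisfies $\p_rP=(\hat Z^0)_-P$, so $P-1$ has
only negative powers. At $r=1$ it has no power below $\La^{-1}$. Hence
\[
\bar S'(1-b\La^{-1})=(1+q\La^{-1})\bar S,\qquad q=-g'\,b\,g(x-\e)^{-1},
\]
where $q$ is read off from the coefficient of $\La^{-1}$. For $n\ge0$, this
relation and its inverse form give
\begin{align*}
\bar\omega'_n-\bar\omega'_{n+1}b&=\bar\omega_n+q\,\bar\omega_{n+1}(x-\e),\\
\bar\omega^*_n-b\,\bar\omega^*_{n+1}&=\bar\omega^{*\prime}_n
+(\bar\omega^{*\prime}_{n+1}q)(x+\e).
\end{align*}
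Sum as before. With $\bar\sigma=\sum_{n\ge0}g^{-1}\bar\omega_{n+1}b^n$ and
$\bar\sigma^*=\sum_{n\ge0}b^n\bar\omega^*_{n+1}g$, the result is
\begin{equation}\label{CD}
\begin{aligned}
g'\,(1+b\,\bar\sigma(x-\e))&=g\,(1+\bar\sigma b),\\
(1+b\bar\sigma^{*\prime})\,g'^{-1}&=(1+\bar\sigma^{*\prime}(x+\e)\,b)\,g^{-1}.
\end{aligned}
\end{equation}
So $\La-1$ annihilates
\begin{equation}\label{Phi2}
\Delta-\La^{-1}\tr\log(1+\bar\sigma b)\quad\text{and}\quad
\Delta+\tr\log(1+b\bar\sigma^{*\prime}).
\end{equation}

\emph{Step 3: the constants.} In Step 1, the flow of $S$ and the function
$\theta(Z)$ involve only $S$. By \eqref{Delta}, each $\zeta$-coefficient of
\eqref{Phi1} is therefore a universal polynomial in the components of finitely
many $\omega_n(x+i\e)$. The calculation did not use \eqref{L}, so it is valid
when these quantities are independent variables. A polynomial invariant under
the shift $i\mapsto i+1$ cannot depend on the variables with the smallest index
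$i$ that occurs, so it is constant. At the stationary point $S=1$ its value is
zero.

The same argument applies to \eqref{Phi2}, with the variables
$\bar\omega_n(x+i\e)$, the inverses $g(x+i\e)^{-1}$ and the point $\bar S=1$.
The vanishing of \eqref{Phi1} and \eqref{Phi2} is \eqref{S1}--\eqref{S4}, where
for \eqref{S2} and \eqref{S4} the primed point is taken as the base point.

\emph{Step 4: uniqueness.} The difference $f$ of two such functions is invariant
under all Miwa shifts. Expanding in $\zeta$, we find by induction on $j$ that $f$
is annihilated by the flows of $(a^j\La^j,0)$ and $(0,a^j\La^{-j})$. The $j$-th
powers span $\fc$ and $\bar\fc$, since these algebras contain $1$. So $f$ does
not depend on the ordinary times. Finally, $(\La-1)f$ is constant.
\end{proof}

For $A=gl(N,\C)$ and $b=\lambda^{-1}$, formula \eqref{S1} reads
\[
\frac{\tau(t-[\lambda^{-1}])}{\tau(t)}
=\det(1+\omega_1\lambda^{-1}+\omega_2\lambda^{-2}+\cdots).
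\]
For $A=Z_N$ the theorem answers the question of \cite{LH}.

\begin{corollary}\label{cor:ZN}
Let $A=Z_N$ and $k=m=1$. After $\bar S$ is multiplied on the right by a suitable
constant series, $\tau_S(x,t)=\tau(x+\e/2,t)$ is a Sato tau function of the EZTH
in the sense of \cite[Section~5]{LH}. If $Tr_N$ is the trace functional used
there, then
\[
\log\bar\tau(x,t)=Tr_N\log\tau_S(x-\e/2,t)
\]
is a Hamiltonian tau function in the sense of \cite[Section~8]{LH}.
\end{corollary}

\begin{proof}
The second statement is $Tr_N$ applied to \eqref{F}. For the first, we must
eliminate the barred times, which are absent in \cite{LH}. Let
$Z_j=(\La^j,\La^{-j})$, so that $D_{Z_j}=0$ and $M_{Z_j}=L^j$. We claim that
$\Omega(Z_j,Y)=0$ for all $Y$. For ordinary $Y$ this follows by symmetry.

The local function $c(L^j,D_{\ell_i})$ is annihilated by $\La-1$, so it may be
evaluated on constant scalar fields. Replace $\La$ by a variable $y$ and put
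$\vartheta=y\p_y$. Then $c(P,Q)=\Res(\vartheta P\cdot Q)$. By \eqref{E},
$\cK=\log(L/y)+\log(Ly)$, where the two terms are expanded at $\infty$ and at $0$
respectively. For $n\ge1$,
\[
\Res(\vartheta(L^n)\cK)=-\Res(L^n\vartheta\cK)=-2\Res(L^{n-1}\vartheta L)=0 .
\]
Also $\Res\vartheta(L^n)=0$. By \eqref{Dl}, this proves the claim.

Thus $\gamma_j=\e\p_{Z_j}F$ is constant. Since
$[\zeta]+\overline{[\zeta]}=\e\sum_j\zeta^jZ_j/j$, we have
\[
F(x,t\mp\overline{[\zeta]})=F(x,t\pm[\zeta])\mp\sum_{j\ge1}\gamma_j\zeta^j/j .
\]
Choose the linear term in $x$ so that $(\La-1)F$ vanishes at $x=t=0$. Then
$\tau(x+\e)/\tau(x)=g/g(0,0)$. Multiply $\bar S$ by
$g(0,0)^{-1}\exp(\sum_j\gamma_j\La^j/j)$. Formulas \eqref{S3} and \eqref{S4}
become
\[
\sum_n\bar\omega_n\zeta^n=\frac{\tau(x+\e,t+[\zeta])}{\tau(x,t)},\qquad
\sum_n\bar\omega^*_n\zeta^n=\frac{\tau(x,t-[\zeta])}{\tau(x+\e,t)} .
\]
With \eqref{S1} and \eqref{S2}, these are the four relations that define the Sato
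tau function in \cite{LH}.
\end{proof}

\begin{remark}\label{rem:general}
The condition $v=O(\e)$ is needed to keep $g$ in $A\otimes\F$. For central
generators, \eqref{Om} holds in $\cR$ by Lemma~\ref{lem:dress}(ii). So $F$ exists
for every solution of \eqref{lax} whose initial fields are power series in $\e$,
with the leading term of $v$ in $\cU$. The zero-curvature equations for
$(D_X)_-$ also hold in $\cR$. Hence such a solution has a dressing operator $S$
obeying the first equation in \eqref{sato}. The proofs of \eqref{var},
\eqref{S1} and \eqref{S2} use only $S$, so these formulas remain valid for
central $b$.
\end{remark}

Taking $b$ proportional to a matrix unit recovers the individual entries of the
dressing operators. This leads to the Hirota equations.

\section{Hirota quadratic equations}\label{sec:hirota}

Let $A$ be the algebra of $n\times n$ matrices over a finite-dimensional unital
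commutative algebra $R$, and let $\fc=\bar\fc$ be the diagonal matrices. Then
$A/[A,A]=R$ and $\exp\tr\log=\det$. We keep the times $t_{j\beta}$,
$\bar t_{j\beta}$, $s_j$ $(j\ge1)$ of the generators $(E_{\beta\beta}\La^j,0)$,
$(0,E_{\beta\beta}\La^{-j})$, $\ell_j$. Write $[\lambda^{-1}]_\beta$ and
$\overline{[\lambda^{-1}]}_\beta$ for the Miwa shifts with
$b=\lambda^{-1}E_{\beta\beta}$.

Let $\bS,\bS^*,\bar\bS,\bar\bS^*$ be the series $\sum_i\omega_i\lambda^{-i}$,
$\sum_i\omega^*_i\lambda^{-i}$, $\sum_i\bar\omega_i\lambda^{-i}$,
$\sum_i\bar\omega^*_i\lambda^{-i}$. Let $\rho$ be the off-diagonal part of
$\omega_1$, let $g^*=g^{-1}$, and put
\begin{equation}\label{TG}
T(\lambda)=\tau\cdot(1+\lambda^{-1}\rho),\qquad G=\tau g,\qquad
G^*=\tau(x+\e)\,g^* .
\end{equation}

\begin{proposition}\label{prop:entries}
The Hamiltonian tau function, normalized by \eqref{norm}, satisfies
\begin{equation}\label{entries}
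\begin{aligned}
\bS_{\alpha\beta}&=\frac{T_{\alpha\beta}(x,t-[\lambda^{-1}]_\beta,\lambda)}{\tau(x,t)},&
\bS^*_{\beta\alpha}&=\frac{T_{\beta\alpha}(x+\e,t+[\lambda^{-1}]_\beta,-\lambda)}{\tau(x+\e,t)},\\
\bar\bS_{\alpha\beta}&=\frac{G_{\alpha\beta}(x,t-\overline{[\lambda^{-1}]}_\beta)}{\tau(x,t)},&
\bar\bS^*_{\beta\alpha}&=\frac{G^*_{\beta\alpha}(x,t+\overline{[\lambda^{-1}]}_\beta)}{\tau(x+\e,t)}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $e=E_{\beta\beta}$ and $b=\lambda^{-1}e$. The matrix $1+\sigma b=1-e+\bS e$
has determinant $\bS_{\beta\beta}$, and likewise
$\det(1+b\sigma^*)=\bS^*_{\beta\beta}$. So \eqref{S1} and \eqref{S2} give the
first two formulas for $\alpha=\beta$.

The first of the equations \eqref{rec} at index $0$ gives
$p=1-\omega_1'b+b\,\omega_1(x+\e)$. By \eqref{AB}, $(1-e)p\,\bS e=0$ and
$e\,\bS^{*\prime}p(1-e)=0$. Therefore
\begin{align*}
(1-e)\bS e&=\lambda^{-1}(1-e)\,\omega_1'\,e\,\bS e,\\
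e\,\bS^{*\prime}(1-e)&=-\lambda^{-1}e\,\bS^{*\prime}e\,\omega_1(x+\e)(1-e).
\end{align*}
These are the first two formulas for $\alpha\neq\beta$.

Multiply the first equation in \eqref{CD} by $e$ on the right and the second by
$e$ on the left. Using \eqref{S3} and \eqref{S4}, we get
$\bar\bS e=(\tau'/\tau)\,g'e$ and
$e\,\bar\bS^{*\prime}=(\tau/\tau')(x+\e)\,e\,g^{-1}$. These are the last two
formulas.
\end{proof}

For $R=\C$ and $k=m=1$, \eqref{entries} are the multi-component Sato formulas
\cite{UT,Di}. So the two tau functions of the EMTH are identified as well.

Introduce the differential operators
\begin{align*}
\xi_\beta(t,\lambda)&=\frac1\e\sum_{j\ge1}\Big(t_{j\beta}\lambda^j
+s_j\frac{\lambda^{kj}}{j!}\Big(\e\p-\frac{c_j}k\Big)\Big),\\
\bar\xi_\beta(t,\lambda)&=\frac1\e\sum_{j\ge1}\Big(\bar t_{j\beta}\lambda^j
+s_j\frac{\lambda^{mj}}{j!}\Big(\e\p+\frac{c_j}m\Big)\Big),
\end{align*}
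and let $\Res_\lambda$ denote the coefficient of $\lambda^{-1}$. From now on $t'$
is a second set of times.

\begin{theorem}\label{thm:hirota}
For all $\alpha,\gamma$, $l\in\Z$ and integers $r\ge0$, the Hamiltonian tau
function of a solution satisfies
\begin{align}
&\sum_\beta\Res_\lambda\lambda^{kr-l-1}\,
T_{\alpha\beta}(x,t-[\lambda^{-1}]_\beta,\lambda)\,e^{\xi_\beta(t-t',\lambda)}\,
T_{\beta\gamma}(x+(l+1)\e,t'+[\lambda^{-1}]_\beta,-\lambda)\label{HQE}\\
&=\sum_\beta\Res_\lambda\lambda^{mr+l-1}\,
G_{\alpha\beta}(x,t-\overline{[\lambda^{-1}]}_\beta)\,e^{\bar\xi_\beta(t-t',\lambda)}\,
G^*_{\beta\gamma}(x+l\e,t'+\overline{[\lambda^{-1}]}_\beta).\notag
\end{align}
This is an identity of power series in $t-t'$ whose coefficients are differential
operators in $x$.

Conversely, let $F\in R\otimes\F$ and $\rho,g,g^*\in A\otimes\F$, with $\rho$
off-diagonal, $g$ invertible and $d(\La-1)F=\tr(g^{-1}dg)$. Suppose that
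\eqref{TG}, with $\tau=e^F$, satisfies \eqref{HQE}. Then \eqref{entries} defines a
pair satisfying \eqref{sato}. If this pair is admissible, $F$ differs from the
logarithm of its Hamiltonian tau function by a function of the $s_j$ and a
linear term in $x$.
\end{theorem}

\begin{proof}
Divide \eqref{HQE} by $\tau(x,t)$ on the left and by $\tau(x+(l+1)\e,t')$ on the
right. By \eqref{entries}, the result is the coefficient of $\La^l$ in
\begin{equation}\label{bil}
S(t)\,e^{(t-t')^\infty/\e}\La^{kr}S^*(t')
=\bar S(t)\,e^{(t-t')^0/\e}\La^{-mr}\bar S^*(t'),
\end{equation}
where $S^*=\sum_i\La^{-i}\omega_i^*$ and $\bar S^*=\sum_i\La^i\bar\omega_i^*$.

For a solution, $S^*=S^{-1}$ and $\bar S^*=\bar S^{-1}$. Take $r=0$. By
\eqref{MX}, both sides of \eqref{bil} satisfy $\e\p_XY=M_X(t)Y$ and equal $1$ at
$t=t'$. So their Taylor coefficients agree. Left multiplication by $L(t)^r$ gives
the general case.

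Conversely, assume \eqref{bil}. At $t=t'$ and $r=0$ it reads
$SS^*=\bar S\bar S^*$. The left side is $1$ plus negative powers of $\La$, and the
right side has only nonnegative powers. So both equal $1$. The case $r=1$ now
gives \eqref{L}. Differentiating the case $r=0$ in $t$, at $t=t'$, gives
\[
\e(\p_XS)S^{-1}+\hat X^\infty=\e(\p_X\bar S)\bar S^{-1}+\hat X^0 .
\]
The negative and nonnegative parts of this equation are \eqref{sato}.

If the pair is admissible, its Hamiltonian tau function also satisfies
\eqref{entries}. Compare the diagonal entries in the first formula, and the
columns in the third formula, using that $g$ is invertible. The two logarithms
then have the same increments under all shifts $[\lambda^{-1}]_\beta$ and
$\overline{[\lambda^{-1}]}_\beta$. We conclude as in Step 4 of the proof of
Theorem~\ref{thm:sato}.
\end{proof}

For $n=1$ we have $T=\tau$, $G=\tau(x+\e)$ and $G^*=\tau$, up to the constant
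factor $g(0,0)$. If also $R=Z_N$ and $k=m=1$, then by Corollary~\ref{cor:ZN},
\eqref{HQE} is the Hirota equation of the EZTH with its vertex operators
expanded, up to normalization of the times. Equations for the case $R=\C$,
$k=m=1$ were proposed in \cite{LH2}.

\section{Conclusions and discussions}\label{sec:end}

Commutativity of the coefficient algebra is not needed for the extended Toda
hierarchy to have local logarithmic flows and a tau function. Dropping it has two
effects. The logarithm acquires poles at the resonances of $\ad v$, and the tau
structure takes values in $A/[A,A]$. The Hamiltonian tau function is a Sato tau
function, and it fixes, up to an exponential-linear factor, the arbitrary
function of the logarithmic times that Sato theory leaves free.

We have not studied a second Hamiltonian structure for noncommutative $A$. The
formulas involving $\bar S$ were proved for $v=O(\e)$ at the initial time, and
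Remark~\ref{rem:general} describes what is proved without this condition. It
remains open whether the noncommutative tau functions have an enumerative meaning
like that of the scalar one in Gromov--Witten theory.

\begin{thebibliography}{99}
\bibitem{CW} M. Cafasso, C.-Z. Wu, Tau functions and the limit of block Toeplitz
determinants, arXiv:1404.5149.
\bibitem{C} G. Carlet, The extended bigraded Toda hierarchy, J. Phys. A 39
(2006), 9411--9435.
\bibitem{CDZ} G. Carlet, B. Dubrovin, Y. Zhang, The extended Toda hierarchy,
Mosc. Math. J. 4 (2004), 313--332.
\bibitem{CL} G. Carlet, J. van de Leur, Hirota equations for the extended
bigraded Toda hierarchy and the total descendent potential of $\C P^1$
orbifolds, arXiv:1304.1632.
\bibitem{CMS} G. Carlet, D. Makris, S. Shadrin, Lifts of partial cohomological
field theories and examples of bi-Hamiltonian structures in the non-semisimple
case, arXiv:2607.22084.
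\bibitem{Di} L. A. Dickey, On tau-functions of Zakharov--Shabat and other matrix
hierarchies of integrable equations, arXiv:hep-th/9502063.
\bibitem{DZ} B. Dubrovin, Y. Zhang, Virasoro symmetries of the extended Toda
hierarchy, arXiv:math/0308152.
\bibitem{G} E. Getzler, The Toda conjecture, in: Symplectic Geometry and Mirror
Symmetry (Seoul, 2000), World Scientific, 2001, 51--79.
\bibitem{KZ} B. Khesin, I. Zakharevich, Poisson--Lie group of pseudodifferential
symbols, Comm. Math. Phys. 171 (1995), 475--530.
\bibitem{LH} C. Li, J. He, The extended $Z_N$-Toda hierarchy, arXiv:1403.0684.
\bibitem{LH2} C. Li, J. He, On the extended multi-component Toda hierarchy,
arXiv:1410.3657.
\bibitem{M} T. Milanov, Hirota quadratic equations for the extended Toda
hierarchy, arXiv:math/0501336.
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ.
Math. IH\'ES 61 (1985), 5--65.
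\bibitem{SZ1} I. A. B. Strachan, D. Zuo, Frobenius manifolds and Frobenius
algebra-valued integrable systems, arXiv:1403.0021.
\bibitem{SZ2} I. A. B. Strachan, D. Zuo, Integrability of the Frobenius
algebra-valued KP hierarchy, arXiv:1511.05245.
\bibitem{T} K. Takasaki, Two extensions of 1D Toda hierarchy, arXiv:1002.4688.
\bibitem{UT} K. Ueno, K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math.
4 (1984), 1--95.
\bibitem{YZ} D. Yang, J. Zhou, From Toda hierarchy to KP hierarchy, SIGMA 21
(2025), 068.
\end{thebibliography}

\end{document}
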